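\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repdense}{Theorem~\ref{thm:dense}}
\newtheorem*{repmis}{Corollary~\ref{cor:mis}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\mmw}{mmw}
\DeclareMathOperator{\stw}{stw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\Over}{Over}

\title{Stretch-width and logarithmic treewidth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

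\begin{document}

\maketitle

\begin{abstract}
  Bonnet and Duron [IPEC '23] proved that $n$-vertex graphs of maximum degree~$\Delta$ and stretch-width $k \geq 1$ have treewidth $O(\Delta^4 k^2 \log n)$.
  We give a short proof, directly from the definitions, of the stronger bound $O(\Delta k \log n)$.
  The proof recursively cuts the vertex ordering into intervals, and finds each cut by binary search.

  The degree is only used in the last step, and the same intervals show that all graphs of stretch-width $k \geq 1$ have rank-width $O(k \log n)$.
  Together with known results, this implies that classes of bounded stretch-width have logarithmic clique-width, as Bonnet and Duron conjectured, and that \textsc{Maximum Independent Set} is polynomial-time solvable on them.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph has small \emph{twin-width}\footnote{All the parameters are defined in Section~\ref{sec:prelim}.}~\cite{twin-width1} if its vertices can be merged into a single part, two parts at a time, so that no part is ever inhomogeneous to many others.
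\emph{Stretch-width}, due to Bonnet and Duron~\cite{BD23}, further asks that inhomogeneous parts stay close to each other along one fixed ordering of the vertices.
Bounded clique-width implies bounded stretch-width, which implies bounded twin-width, and neither implication can be reversed.

The main structural result on stretch-width is the following.
It is the reason why planar graphs have unbounded stretch-width, and the algorithms of~\cite{BD23} for \textsc{Maximum Independent Set} and for model checking rest on it.

\begin{theorem}[Bonnet and Duron~\cite{BD23}]\label{thm:BD}
  For some absolute constant $c$, all $n$-vertex graphs of maximum degree $\Delta$ and stretch-width $k \geq 1$ have treewidth at most $c\,\Delta^4 k^2 \log n$.
\end{theorem}

The condition $k \geq 1$ is implicit in~\cite{BD23}; it is needed because cliques have stretch-width~$0$.

The original proof, which is the only one we know of, has four stages.
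First, large bicliques are excluded from the \emph{overlap graph}, which records the pairs of crossing edges.
Second, an induction on families of nested edges, using a Dilworth-type lemma, produces a small separator that may be unbalanced.
Third, a case analysis on edge lengths combines such separators into a balanced one.
Fourth, a theorem of Dvo\v{r}\'ak and Norin~\cite{DN19} converts balanced separators of all subgraphs into a bound on treewidth.

We build the tree-decomposition directly.
The proof uses no outside result, nothing in it has to be balanced, and the bound is linear in both $\Delta$ and $k$.

\begin{theorem}\label{thm:main}
  Every $n$-vertex graph $G$ of maximum degree $\Delta$ and stretch-width at most $k$ satisfies
  $\tw(G) \leq 4\Delta\bigl((k+2)\lceil \log n \rceil+1\bigr)$.
\end{theorem}

For $k \geq 1$ and $n \geq 2$ this is at most $28 \Delta k \log n$, so Theorem~\ref{thm:BD} follows with $c=28$.

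Here is the idea.
Cut the ordering into four consecutive intervals $A,B,C,D$.
Then the edges between $A$ and $C$, or those between $B$ and $D$, form at most $k+2$ bicliques.
This dichotomy steers a binary search, which finds in any interval $I$ a cut such that the edges crossing the cut and touching $I$ form about $(k+2) \log n$ bicliques.
We split $I$ there, and recurse on both pieces.
The costs do not accumulate, however deep the recursion goes, because an interval has only two ends.

Up to this point the degree plays no role.
The same decomposition therefore has consequences for all graphs of bounded stretch-width.

\begin{theorem}\label{thm:dense}
  Let $G$ be an $n$-vertex graph of stretch-width at most $k$, and $s=(k+2)\lceil \log n \rceil+1$.
  Then
  \begin{enumerate}
  \item $G$ has rank-width at most $2s$;
  \item $G$ has treewidth at most $6(t-1)s$ if it has no $K_{t,t}$ subgraph;
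  \item $G$ has clique-width at most $(k+2)2^{k+3}s$.
  \end{enumerate}
\end{theorem}

The third item proves the conjecture of Bonnet and Duron that classes of bounded stretch-width have logarithmic clique-width.
The first two answer the questions that accompany this conjecture in~\cite{BD23}.
Their subexponential algorithm for \textsc{Maximum Independent Set} can now be replaced by a polynomial one.

\begin{corollary}\label{cor:mis}
  On every class of bounded stretch-width, \textsc{Maximum Independent Set} can be solved in polynomial time, given only the graph.
\end{corollary}

Items 2 and 3 and Corollary~\ref{cor:mis} rely on published results, stated in Section~\ref{sec:dense}.
None of these is used for Theorem~\ref{thm:main}.

\medskip

\textbf{Perspectives.}
None of the three exponents in the bound $O(\Delta k \log n)$ can be lowered.
This is shown by cliques for $\Delta$, by cubic expanders for $k$ (since $k<n$), and by the subdivided grids of~\cite{BD23} for $\log n$.
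Our bound on clique-width, on the other hand, is exponential in $k$, and so is the exponent of the running time in Corollary~\ref{cor:mis}.
Can these be made polynomial in $k$?

\medskip

\textbf{Related work.}
The closest work is~\cite{BD23}, and we keep two of its ideas.
One is to stop the partition sequence when a threshold is first reached, in order to rule out two large families of edges that cross each other.
Lemma~\ref{lem:four} is a variant of their lemma on overlap graphs, in which we count bicliques instead of edges and thereby avoid the degree assumption.
The other is that the logarithm comes from halving a length.
Our way of halving, in Lemma~\ref{lem:search}, is modeled on the classical proof that the four-point inequality of hyperbolic spaces extends to long chains with a logarithmic loss.
That proof underlies Gromov's tree approximation lemma~\cite{Gromov87}; see~\cite{CDEHV08} for approximating trees in graphs.

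Bonnet, Chang, Duron, Geniet, and Kwon~\cite{BCDGK26} recently showed that bounded stretch-width is preserved by first-order transductions.
They record as open the clique-width conjecture, the treewidth bound without $K_{t,t}$ subgraphs, and the complexity of \textsc{Maximum Independent Set}, even when a witness of low stretch-width is given.
In neighboring geometric settings, Hickingbotham, Illingworth, Mohar, and Wood~\cite{HIMW} bound treewidth in terms of the crossing graph of a circular drawing, and An, Oh, and Xue~\cite{AOX24} obtain logarithmic treewidth for sparse outerstring graphs, also by a halving argument.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and non-empty, and logarithms are in base~$2$.
For disjoint vertex sets $X$ and $Y$ of a graph, $E(X,Y)$ is the set of edges with one endpoint in $X$ and the other in $Y$.

\subsection{Partition sequences and stretch-width}

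A \emph{partition sequence} of an $n$-vertex graph $G$ is a sequence $\mathcal P_n, \ldots, \mathcal P_1$ of partitions of $V(G)$ that starts with the partition into singletons and merges two parts at each step.
Two distinct parts $X,Y$ of a partition are \emph{inhomogeneous}, or \emph{red neighbors}, if there are both an edge and a non-edge between them.
The \emph{twin-width} of $G$ is the least $d$ such that, in some partition sequence, no part ever has more than $d$ red neighbors.

Let $\prec$ be a total order on $V(G)$, read from left to right.
An \emph{interval} is a set of consecutive vertices, and $\conv(X)$ is the smallest interval containing $X$.
We write $X \prec Y$ if $x \prec y$ for all $x \in X$ and $y \in Y$.
For a part $X$ of a partition $\mathcal P$, let $N_{\mathcal P}[X]$ be the union of $X$ and its red neighbors.
The \emph{stretch} of $X$ is the number of parts $Y \neq X$ such that $\conv(Y)$ intersects $\conv(N_{\mathcal P}[X])$.
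The \emph{stretch-width} $\stw(G)$ is the least $k$ for which there are an order and a partition sequence in which every part of every partition has stretch at most $k$.
For such an order and sequence,
\begin{equation}\label{eq:stretch}
  \conv(N_{\mathcal P_i}[X]) \text{ meets at most $k+1$ parts of $\mathcal P_i$, for all $i$ and all $X \in \mathcal P_i$.}
\end{equation}
This is the only property of stretch-width that we use.
It implies in particular that the twin-width is at most $k$.

\subsection{Bicliques}

A \emph{biclique} is an edge set $E(X,Y)$, where the \emph{sides} $X$ and $Y$ are disjoint and non-empty, and every vertex of $X$ is adjacent to every vertex of $Y$.
It is a \emph{star} if one side is a single vertex.
Note that a biclique contained in $E(A,B)$ has one side in $A$ and the other in $B$.

For $F \subseteq E(G)$, let $\bp(F)$ be the least number of bicliques that partition $F$, with $\bp(\emptyset)=0$.
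Clearly $\bp(F \cup F') \leq \bp(F)+\bp(F')$ when $F$ and $F'$ are disjoint.
For $Z \subseteq V(G)$, let $F-Z$ be the set of edges of $F$ with no endpoint in $Z$.
Deleting vertices from a biclique leaves a biclique or no edge at all, so
\begin{equation}\label{eq:delete}
  \bp(F-Z) \leq \bp(F).
\end{equation}

\subsection{Treewidth, rank-width, and clique-width}

A \emph{tree-decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that every edge has both endpoints in some bag, and the bags containing any given vertex form a non-empty subtree.
The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree-decomposition with bags of size at most $w+1$.

The remaining definitions are only needed in Section~\ref{sec:dense}.
A \emph{decomposition tree} of $G$ is a rooted tree whose nodes are non-empty subsets of $V(G)$: the root is $V(G)$, the leaves are the singletons, and every non-leaf node is the disjoint union of its two children.
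Its \emph{rank} is the maximum, over its nodes $X$, of the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V(G) \setminus X$.
The \emph{rank-width} $\rw(G)$ is the least rank of a decomposition tree.
Using instead the size of a maximum matching in $E(X,V(G) \setminus X)$ defines the \emph{maximum matching width} $\mmw(G)$.
The \emph{clique-width} $\cw(G)$ is the least number of labels with which $G$ can be built from labeled single vertices by taking disjoint unions, changing one label into another, and adding all edges between two distinct labels.

\subsection{Outline}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:dense} derives Theorem~\ref{thm:dense} and Corollary~\ref{cor:mis}.

\section{Bounded degree and stretch-width imply logarithmic treewidth}\label{sec:main}

Fix an $n$-vertex graph $G$ with $\stw(G) \leq k$, together with an order and a partition sequence satisfying~\eqref{eq:stretch}.
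The sequence is only used in the first lemma; see Figure~\ref{fig:four}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \foreach \x/\name in {0/A, 2.5/B, 5/C, 7.5/D}{
      \draw[line width=2pt] (\x,0) -- (\x+2.2,0);
      \node at (\x+1.1,-0.35) {$\name$};
    }
    \draw[very thick,blue] (1.3,0.05) to[bend left=45] (6.1,0.05);
    \draw[very thick,green!55!black] (3.6,0.05) to[bend left=45] (8.4,0.05);
    \draw[thick,dashed,gray] (0.6,0.05) to[bend left=42] (9.1,0.05);
    \draw (2.5,-0.6) -- (2.5,-0.75) -- (7.2,-0.75) -- (7.2,-0.6);
    \node at (4.85,-1.05) {$I$};
  \end{tikzpicture}
  \caption{One of the sets $E(A,C)$ and $E(B,D)$ (solid) consists of few bicliques. The edges over $I=B \cup C$ (dashed) never have to be counted when splitting $I$.}
  \label{fig:four}
\end{figure}

\begin{lemma}\label{lem:four}
  If $A \prec B \prec C \prec D$ are (possibly empty) intervals partitioning $V(G)$, then $\bp(E(A,C)) \leq k+2$ or $\bp(E(B,D)) \leq k+2$.
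\end{lemma}
\begin{proof}
  If $|B|<k+2$, then $E(B,D)$ is a disjoint union of fewer than $k+2$ stars.
  Otherwise there is a smallest $i$ such that $B$ or $C$ meets at least $k+2$ parts of $\mathcal P_i$.
  We have $i>1$, and $\mathcal P_i$ arises from $\mathcal P_{i-1}$ by splitting one part in two.
  So each of $B$ and $C$ meets at most $k+2$ parts of $\mathcal P_i$.
  Up to reversing the order, we may assume that $B$ meets exactly $k+2$ of them.

  Let $X \in \mathcal P_i$ meet $C$, and suppose that some $u \in A$ has both a neighbor and a non-neighbor in $X \cap C$.
  Then $u$ lies in $X$ or in a red neighbor of $X$.
  Hence $\conv(N_{\mathcal P_i}[X])$ meets both $A$ and $C$, and thus contains $B$, contradicting~\eqref{eq:stretch}.
  Therefore $E(A,X \cap C)$ is a biclique or is empty.
  These at most $k+2$ sets are disjoint, and their union is $E(A,C)$.
\end{proof}

For a non-empty interval $I$, let $L(I)$ and $R(I)$ be the sets of vertices strictly to the left and strictly to the right of $I$.
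Let $\Over(I) := E(L(I),R(I))$ be the set of edges \emph{over} $I$, and write $\Over(z)$ for $\Over(\{z\})$.
This set grows when $I$ shrinks.
By binary search, we can shrink $I$ to a single vertex while adding few bicliques.

\begin{lemma}\label{lem:search}
  Let $h \geq 0$ be an integer.
  Every non-empty interval $I$ with $|I| \leq 2^h$ contains a vertex $z$ such that $\bp(\Over(z) \setminus \Over(I)) \leq (k+2)h$.
\end{lemma}
\begin{proof}
  We use induction on $h$.
  If $I=\{z\}$, the set in question is empty.
  Otherwise, split $I$ into non-empty intervals $B \prec C$ of size at most $2^{h-1}$, and let $A=L(I)$ and $D=R(I)$.
  Then
  \[
    \Over(B) \setminus \Over(I) = E(A,C)
    \qquad\text{and}\qquad
    \Over(C) \setminus \Over(I) = E(B,D).
  \]
  By Lemma~\ref{lem:four}, some $J \in \{B,C\}$ satisfies $\bp(\Over(J) \setminus \Over(I)) \leq k+2$.
  By induction, some $z \in J$ satisfies $\bp(\Over(z) \setminus \Over(J)) \leq (k+2)(h-1)$.
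  The set $\Over(z) \setminus \Over(I)$ is the disjoint union of these two sets.
\end{proof}

Set $s := (k+2)\lceil \log n \rceil+1$.
Call a non-empty interval $I$ \emph{thin} if
\[
  \bp(E(L(I),I)) \leq s
  \qquad\text{and}\qquad
  \bp(E(I,R(I))) \leq s.
\]
The interval $V(G)$ is thin, since no edge leaves it.

\begin{lemma}\label{lem:split}
  Every thin interval $I$ with $|I| \geq 2$ can be partitioned into two thin intervals.
\end{lemma}
\begin{proof}
  Take $z \in I$ given by Lemma~\ref{lem:search} with $h=\lceil \log n \rceil$.
  Cut $I$ just before or just after $z$, so as to get two non-empty intervals $B \prec C$.
  Let $A=L(I)$ and $D=R(I)$, and let
  \[
    F := E(A \cup B, C \cup D) \setminus E(A,D).
  \]
  The set $F$ consists of $\Over(z) \setminus \Over(I)$ and of at most one star, centered at $z$.
  So $\bp(F) \leq s$.
  The edges leaving $B$ and $C$, to the left and to the right, are
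  \begin{align*}
    E(A,B) &= E(A,I)-C, & E(B,C \cup D) &= F-A,\\
    E(A \cup B,C) &= F-D, & E(C,D) &= E(I,D)-B.
  \end{align*}
  Since $I$ is thin and $\bp(F) \leq s$, it follows from~\eqref{eq:delete} that $B$ and $C$ are thin.
\end{proof}

It remains to read off a tree-decomposition.

\begin{repmain}
  Every $n$-vertex graph $G$ of maximum degree $\Delta$ and stretch-width at most $k$ satisfies
  $\tw(G) \leq 4\Delta\bigl((k+2)\lceil \log n \rceil+1\bigr)$.
\end{repmain}
\begin{proof}
  Edgeless graphs have treewidth $0$, so assume $\Delta \geq 1$.
  Let $\partial I$ be the set of vertices of $I$ with a neighbor outside $I$.
  If $I$ is thin, the edges leaving $I$ form at most $2s$ bicliques.
  Each has one side outside $I$, and the other side has at most $\Delta$ vertices.
  Hence $|\partial I| \leq 2\Delta s$.

  We show by induction on $|I|$ that, for every thin interval $I$, the graph $G[I]$ has a tree-decomposition with bags of size at most $4\Delta s$, one of which contains $\partial I$.
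  If $|I|=1$, take the single bag $I$.
  Otherwise, Lemma~\ref{lem:split} partitions $I$ into thin intervals $B$ and $C$.
  Take the tree-decompositions of $G[B]$ and $G[C]$, and link their bags containing $\partial B$ and $\partial C$ to a new bag $\partial B \cup \partial C$.
  The new bag contains both endpoints of every edge of $E(B,C)$, so we obtain a tree-decomposition of $G[I]$.
  This bag has size at most $4\Delta s$, and it contains $\partial I$.

  The case $I=V(G)$ is the theorem.
\end{proof}

\section{Classes of bounded stretch-width have logarithmic clique-width}\label{sec:dense}

We now drop the bound on the degree.
We will use the following three known results.

\begin{lemma}[Vatshelle~\cite{Vatshelle12}, see also~\cite{JST18}]\label{lem:mmw}
  Every graph $G$ satisfies $\tw(G) \leq 3 \mmw(G)$.
\end{lemma}

\begin{lemma}[Bonnet, Foucaud, Lehtil\"a, and Parreau~\cite{BFLP24}]\label{lem:nc}
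  If $G$ has twin-width at most $d$ and $S \subseteq V(G)$ is non-empty, then the vertices of $G$ have at most $(d+2)2^{d+1}|S|$ distinct neighborhoods in $S$.
\end{lemma}

\begin{lemma}[Oum and Seymour~\cite{OS06}]\label{lem:OS}
  Given an $n$-vertex graph $G$ and an integer $r$, one can in time $2^{O(r)}n^{O(1)}$ either find a decomposition tree of rank at most $3r+1$, or conclude that $\rw(G)>r$.
\end{lemma}

The \emph{classes} of a set $X \subseteq V(G)$ are its maximal subsets of vertices with the same neighborhood outside $X$.
In general their number can be exponential in the rank of the cut, but here it is linear.

\begin{lemma}\label{lem:classes}
  If $\stw(G) \leq k$ and $r \geq 1$, then every node $X$ of a decomposition tree of $G$ of rank at most $r$ has at most $(k+2)2^{k+1}r$ classes.
\end{lemma}
\begin{proof}
  Consider the adjacency matrix with rows $X$ and columns $V(G) \setminus X$.
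  If its rank is $0$, there is one class.
  Otherwise, let $S$ be a set of at most $r$ columns spanning all the columns.
  Two rows that agree on $S$ are equal.
  As $G$ has twin-width at most $k$, Lemma~\ref{lem:nc} gives the bound.
\end{proof}

If a node $X$ has children $Y$ and $Z$, it follows from the definition of classes that
\begin{equation}\label{eq:classes}
  \begin{gathered}
    \text{every class of $Y$ or $Z$ is contained in a class of $X$, and}\\
    \text{between a class of $Y$ and a class of $Z$ there are all edges or none.}
  \end{gathered}
\end{equation}

\begin{repdense}
  Let $G$ be an $n$-vertex graph of stretch-width at most $k$, and $s=(k+2)\lceil \log n \rceil+1$.
  Then
  \begin{enumerate}
  \item $G$ has rank-width at most $2s$;
  \item $G$ has treewidth at most $6(t-1)s$ if it has no $K_{t,t}$ subgraph;
  \item $G$ has clique-width at most $(k+2)2^{k+3}s$.
  \end{enumerate}
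\end{repdense}
\begin{proof}
  Applying Lemma~\ref{lem:split} recursively from $V(G)$ yields a decomposition tree whose nodes are thin intervals.
  For every node $X$, the set $E(X,V(G) \setminus X)$ is thus a disjoint union of at most $2s$ bicliques.
  Its adjacency matrix is a sum of at most $2s$ matrices of rank~$1$, which proves item~1.

  If $G$ has no $K_{t,t}$ subgraph, each of these bicliques has a side of size at most $t-1$, and so contains at most $t-1$ edges of any matching.
  Hence $\mmw(G) \leq 2(t-1)s$, and item~2 follows from Lemma~\ref{lem:mmw}.

  By Lemma~\ref{lem:classes}, every node has at most $m := (k+2)2^{k+2}s$ classes.
  This gives $\cw(G) \leq 2m$, which is item~3, by a standard construction (see Rao~\cite{Rao08}) that we recall.
  Going up the tree, we build each $G[X]$ with a distinct label from $\{1,\ldots,m\}$ for each class.
  If $X$ has children $Y$ and $Z$, shift the labels of $G[Z]$ by $m$ and take the disjoint union with $G[Y]$.
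  By~\eqref{eq:classes}, we can add $E(Y,Z)$ by joining pairs of labels, and then merge the labels within each class of $X$.
  At most $m$ labels remain in use, and we move them into $\{1,\ldots,m\}$.
\end{proof}

Lemma~\ref{lem:classes} applies to any decomposition tree of low rank, so an algorithm needs neither the order nor the partition sequence.

\begin{repmis}
  On every class of bounded stretch-width, \textsc{Maximum Independent Set} can be solved in polynomial time, given only the graph.
\end{repmis}
\begin{proof}
  Run the algorithm of Lemma~\ref{lem:OS} for $r=1,2,\ldots$ until it outputs a decomposition tree.
  By Theorem~\ref{thm:dense}, this happens for some $r=O(\log n)$, hence in polynomial time.
  By Lemma~\ref{lem:classes}, every node of the tree has at most $m=O(\log n)$ classes.

  For every node $X$ and every set $Q$ of classes of $X$, we compute a largest independent set of $G[X]$ that meets exactly the classes in $Q$, if there is one.
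  This is trivial at the leaves.
  Let $X$ have children $Y$ and $Z$, and consider an independent set of $G[Y]$ and one of $G[Z]$.
  By~\eqref{eq:classes}, the classes they meet determine whether their union is independent, and which classes of $X$ it meets.
  So the table of $X$ is obtained by trying the at most $4^m=n^{O(1)}$ pairs of entries of $Y$ and $Z$.
  A largest entry at the root is a maximum independent set of $G$.
\end{proof}

\end{document}
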